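\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\ol{\overline}
\newcommand\xb{\overline{x}}
\newcommand\yb{\overline{y}}
\newcommand\Xb{\overline{X}}
\newcommand\Yb{\overline{Y}}
\newcommand\Z{\mathbb{Z}}
\newcommand\fa{\mathfrak{a}}
\newcommand\E{\mathcal{E}}
\newcommand\G{\mathcal{G}}
\newcommand\ot{\otimes}

\begin{document}

\title[Generalized energies count particles]
{A short proof that generalized energies count particles
in the $D^{(1)}_n$ cellular automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuniba, Sakamoto and Yamada proved that the generalized energies of a
tensor product of $U_q(D^{(1)}_n)$ crystals count particles and
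anti-particles in the time evolution of a cellular automaton.
We give a short proof.
Each generalized local energy in their theorem differs from the ordinary
one by a term that telescopes, so only the ordinary energy has to be
treated. For it the identity holds box by box, and follows by moving one
line across a rectangle with the Yang-Baxter equation.
\end{abstract}

\keywords{crystal base, combinatorial $R$, generalized energy,
integrable cellular automaton, Yang-Baxter equation}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a tensor product
${\mathcal P}=B_{l_1}\ot\cdots\ot B_{l_L}$ of the $U_q(D^{(1)}_n)$
crystals attached to symmetric tensor representations \cite{KMN2,KKM}.
Two neighboring factors can be exchanged by the combinatorial $R$
\cite{KMN1}, for which a piecewise linear formula was found in
Ref.~\cite{KOTY}.
The functions $g$ occurring in that formula are called
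{\em generalized local energies}, and one of them, $v_0$, is the usual
local energy.
Each $g$ gives rise to a {\em generalized energy} $\E_g$ on
${\mathcal P}$.
The set ${\mathcal P}$ is also the phase space of an integrable cellular
automaton \cite{HKT1,HKT2}, whose states are rows of boxes filled with
particles and anti-particles.
Counting these over the whole future of a state defines the
{\em counting functions} $\rho_g$.

The equality $\E_g=\rho_g$ is due to Kuniba, Sakamoto and Yamada
(Theorem 4.1 in Ref.~\cite{KSY2}).
Its $A^{(1)}_n$ predecessor is Proposition 4.6 in Ref.~\cite{KSY1},
where a further proof by Shimozono using katabolism is also reported.
The only earlier proof for $D^{(1)}_n$ that we know is the original one.
It establishes, for every $g$ concerned, the $R$-invariance of certain
partial sums (Lemma 2.4 there), a description of $\E_g$ by a diagram in
which all pairs of lines cross (Proposition 2.6), and a formula for the
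change of $\E_g$ in one time step (Lemma 4.2).
This change is matched with that of $\rho_g$ by a local formula for
large carriers (Lemma 2.2), and the theorem follows by induction on time.

In this paper we prove the same theorem by a direct computation, which
rests on two observations.
First, $g-v_0$ is the difference of the values of one function before and
after a crossing. It telescopes along a line, and only $g=v_0$ remains.
Second, the energy collected by the $j$th factor on its way to the left
is the number of particles in the $j$th box, summed over all times.
Indeed, these are the energies collected along the two routes around a
rectangle.
The diagram formula and the difference equations for $\E_g$ and $\rho_g$
are no longer needed, and $R$-invariance is used once, for $v_0$ only.
No limit is taken, since any carrier that can hold all the particles
will do.

We quote two results: the formula for $R$ and the Yang-Baxter equation.
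Everything else in the argument is proved here, but several ingredients
have earlier sources.
The relations behind Lemma \ref{le:tel} appear in the proofs of Lemmas
2.2 and 2.4 in Ref.~\cite{KSY2}, where they transfer properties of $v_0$
to the other $g$; we use them to eliminate the other $g$ altogether.
Lemmas \ref{le:carrier} and \ref{le:empty} are versions of facts stated in
Ref.~\cite{KSY2}, for which we supply the verification.
Lemma \ref{le:inv} is a standard property of the energy
(cf.~Ref.~\cite{NY}).
The method of pulling a line through a lattice and comparing affine parts
was used by Fukuda, Okado and Yamada to obtain the conserved quantities
of the box-ball system (Theorem 3.2 in Ref.~\cite{FOY}), and it also
underlies the proofs in Refs.~\cite{KSY1,KSY2}.

The paper is arranged as follows.
Section \ref{sec:ge} defines the generalized energies and contains the
local computations.
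Section \ref{sec:ca} describes the automaton and the counting functions.
The theorem is stated and proved in Section \ref{sec:main}.

\section{Energies for the $D^{(1)}_n$ crystal}\label{sec:ge}

\subsection{Combinatorial $R$}
Fix $n\ge 3$. As a set, the crystal of capacity $m\ge 1$ is
\[
B_m=\Bigl\{\zeta=(\zeta_1,\ldots,\zeta_n,\ol\zeta_n,\ldots,\ol\zeta_1)
\in\Z_{\ge0}^{2n}\Bigm|
\sum_{i=1}^n(\zeta_i+\ol\zeta_i)=m,\ \zeta_n\ol\zeta_n=0\Bigr\}.
\]
Put $u_m=(m,0,\ldots,0)\in B_m$ and
\[
\fa(\zeta)=m-\zeta_1+\ol\zeta_1
=\zeta_2+\cdots+\zeta_n+\ol\zeta_n+\cdots+\ol\zeta_2+2\ol\zeta_1 .
\]
Thus $\fa(\zeta)\ge0$, with equality only for $\zeta=u_m$.

The combinatorial $R$ is the crystal isomorphism
$B_l\ot B_m\to B_m\ot B_l$.
Throughout this section we write
\[
R(\xi\ot\zeta)=\zeta'\ot\xi'\qquad(\xi,\xi'\in B_l,\ \ \zeta,\zeta'\in B_m)
\]
and call one application of $R$ a {\em crossing}.
Since $R$ preserves the weight, whose first coordinate on $B_m$ is
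$\zeta_1-\ol\zeta_1$, we have
\begin{equation}\label{cons}
\fa(\xi)+\fa(\zeta)=\fa(\zeta')+\fa(\xi').
\end{equation}
Let $H(\xi\ot\zeta)$ be the local energy of Ref.~\cite{KMN1}.
It extends $R$ to the sets
${\rm Aff}(B_m)=\{\zeta[e]\mid\zeta\in B_m,\ e\in\Z\}$ by
\[
R(\xi[d]\ot\zeta[e])=\zeta'[e+H(\xi\ot\zeta)]\ot\xi'[d-H(\xi\ot\zeta)].
\]

\begin{theorem}[Ref.~\cite{KMN1}; see also Proposition A.1 in
Ref.~\cite{HKOTY}]\label{th:ybe}
On ${\rm Aff}(B_k)\ot{\rm Aff}(B_l)\ot{\rm Aff}(B_m)$ one has the
Yang-Baxter equation
\[
(R\ot1)(1\ot R)(R\ot1)=(1\ot R)(R\ot1)(1\ot R).
\]
\end{theorem}

The formula for $R$ is written in the coordinates
\begin{gather*}
x_i=\xi_i,\qquad \xb_i=\ol\xi_i\qquad(1\le i\le n-2),\\
x_{n-1}=\xi_{n-1}+\ol\xi_n,\qquad
\xb_{n-1}=\ol\xi_{n-1}+\ol\xi_n,\qquad x_n=\xi_n-\ol\xi_n .
\end{gather*}
All of them except $x_n$ are nonnegative.
Let $y,x',y'$ be the coordinates of $\zeta,\xi',\zeta'$, defined in the
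same way.
Capital letters denote partial sums, so that $X_j=x_1+\cdots+x_j$ and
$\Yb_j=\yb_1+\cdots+\yb_j$ for $0\le j\le n-1$, and so on.
For $0\le i\le n-1$ and $1\le j\le n-1$ set
\begin{align*}
\theta_{i,j}&=\begin{cases}
l+\sum_{k=j+1}^i(\yb_k-\xb_k)&(j\le i),\\
m+\sum_{k=i+1}^j(\xb_k-\yb_k)&(j>i),\end{cases}
&\eta_{i,j}&=\theta_{i,j}+\yb_j-x_j,\\
\theta'_{i,j}&=l+\Yb_i-\Xb_i+Y_j-X_j,
&\eta'_{i,j}&=\theta'_{i,j}+x_j-\yb_j,
\end{align*}
and
\begin{gather*}
\eta_{i,n}=m+\sum_{k=i+1}^{n-1}(\xb_k-\yb_k)+x_n,\qquad
\eta'_{i,n}=\theta'_{i,n-1}+\delta_{i,n-1}(l-m)-x_n,\\
V_i=\max\bigl(\{\theta_{i,j},\theta'_{i,j}\mid 1\le j\le n-2\}
\cup\{\eta_{i,j},\eta'_{i,j}\mid1\le j\le n\}\bigr).
\end{gather*}
A superscript $\sigma_1$ on a function means the substitution
$x_1\leftrightarrow\xb_1$, $y_1\leftrightarrow\yb_1$.
A superscript $*$ means the substitution $x_i\leftrightarrow\yb_i$,
$\xb_i\leftrightarrow y_i$ $(1\le i\le n-1)$, $x_n\leftrightarrow y_n$,
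$l\leftrightarrow m$.
Finally put
\begin{gather*}
W_0=2V_0,\qquad W_1=V_0+V_0^{\sigma_1},\qquad W_{n-1}=V_{n-1}+V_{n-1}^*,\\
W_i=\max(V_i+V^*_{i-1}-y_i,\ V_{i-1}+V_i^*-\xb_i)+\min(x_i,\yb_i)
\quad(2\le i\le n-2).
\end{gather*}

\begin{theorem}[Ref.~\cite{KOTY}, Theorem 4.28 and Remark 4.29]
\label{th:R}
The difference $H-V_0$ is constant on $B_l\ot B_m$, and for
$1\le i\le n-1$,
\begin{equation}\label{Ry}
y'_i=y_i+V_{i-1}-V_i+W_i-W_{i-1},\qquad \yb'_i=\yb_i+V_{i-1}-V_i .
\end{equation}
\end{theorem}

The formulas for $y'_n$ and $x'$ will not be needed, and $V_0$ is the
only one of the $V_i$ that we shall expand.

\subsection{Generalized local energies}
Following Ref.~\cite{KSY2}, define functions on $B_l\ot B_m$ by
\begin{align*}
v_i&=l+m-V_i,& v_i^*&=l+m-V_i^*,\\
w_i&=2(l+m)-W_i,& v_0^{\sigma_1}&=l+m-V_0^{\sigma_1}.
\end{align*}
In particular,
\begin{equation}\label{w}
w_0=2v_0,\qquad w_1=v_0+v_0^{\sigma_1},\qquad w_{n-1}=v_{n-1}+v^*_{n-1}.
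\end{equation}
Let $\G$ be the set of functions in the first column of the table below.
The second column defines the function $\gamma_g$ of Ref.~\cite{KSY2},
and the third expresses $\phi_g:=\gamma_g-\fa$ in the coordinates $y$ of
$\zeta\in B_m$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|l|l|}
\hline
g&\gamma_g(\zeta)&\phi_g(\zeta)\\ \hline
v_a\ \ (0\le a\le n-2)&
\zeta_2+\cdots+\zeta_n+\ol\zeta_n+\cdots+\ol\zeta_{a+1}+\ol\zeta_1&-\Yb_a\\
v_{n-1}&\zeta_2+\cdots+\zeta_n+\ol\zeta_1&-\Yb_{n-1}\\
w_a-v_a\ \ (1\le a\le n-2)&\zeta_2+\cdots+\zeta_a+\ol\zeta_1&Y_a-m\\
v^*_{n-1}&\zeta_2+\cdots+\zeta_{n-1}+\ol\zeta_n+\ol\zeta_1&Y_{n-1}-m\\
v_0^{\sigma_1}&0&y_1-\yb_1-m\\ \hline
\end{array}
\]
Note that $\gamma_{v_0}=\fa$, and that $\phi_g(u_m)=0$ for all $g\in\G$.

\begin{lemma}\label{le:tel}
For all $g\in\G$ and all $\xi\ot\zeta\in B_l\ot B_m$,
\[
g(\xi\ot\zeta)=v_0(\xi\ot\zeta)+\phi_g(\zeta)-\phi_g(\zeta').
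\]
\end{lemma}

\begin{proof}
Sum (\ref{Ry}) over $1\le i\le a$ and use $w_0=2v_0$. This gives
\[
v_a-v_0=\Yb'_a-\Yb_a,\qquad (w_a-v_a)-v_0=Y_a-Y'_a\qquad(0\le a\le n-1).
\]
As $w_{n-1}-v_{n-1}=v_{n-1}^*$, these are the first four rows of the
table. By (\ref{w}), the sum of the two identities with $a=1$ is the
last row.
\end{proof}

\begin{lemma}\label{le:carrier}
Suppose that $\fa(\xi)+\fa(\zeta)\le l$.
\begin{enumerate}
\item[(i)] $v_0(\xi\ot\zeta)=\fa(\zeta)$.
\item[(ii)] If $\xi=u_l$, then $\zeta'=u_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By definition $v_0$ is the least of the following numbers, which are
$l+m$ minus the terms of $V_0$ shown on their left
($j\le n-2$ in the first line and $j\le n-1$ in the second):
\begin{align*}
\theta_{0,j}:&\ \ (l-\Xb_j)+\Yb_j,&
\theta'_{0,j}:&\ \ (m-Y_j)+X_j,\\
\eta_{0,j}:&\ \ (l-\Xb_j)+\Yb_{j-1}+x_j,&
\eta'_{0,j}:&\ \ (m-Y_j)+X_{j-1}+\yb_j,\\
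\eta_{0,n}:&\ \ X_{n-1}+\Yb_{n-1},&
\eta'_{0,n}:&\ \ (m-Y_{n-1})+(X_{n-1}+x_n).
\end{align*}
The entry for $\eta'_{0,1}$ is $\fa(\zeta)$.
Every other entry is at least $x_1$, because
\[
l-\Xb_j\ge X_{n-1}+x_n=\xi_1+\cdots+\xi_n\ge x_1,\qquad m-Y_j\ge0 .
\]
The hypothesis gives $x_1\ge l-\fa(\xi)\ge\fa(\zeta)$, so the minimum is
$\fa(\zeta)$.

(ii) Lemma \ref{le:tel} with $g=v_0^{\sigma_1}$, together with (i), shows
that $\fa(\zeta')=v_0^{\sigma_1}(\xi\ot\zeta)$.
Applying $\sigma_1$ to the entry for $\eta_{0,1}$ gives
$v_0^{\sigma_1}(\xi\ot\zeta)\le l-x_1+\xb_1=\fa(\xi)=0$.
\end{proof}

Taking $\xi=u_l$, $\zeta=u_m$ and using (\ref{cons}), we get for all
$l$ and $m$
\begin{equation}\label{uu}
R(u_l\ot u_m)=u_m\ot u_l,\qquad v_0(u_l\ot u_m)=0 .
\end{equation}

\subsection{Sums along a line}
Given $b=b_1\ot\cdots\ot b_k$ and one more factor $\zeta$, move $\zeta$
to the left end of $b\ot\zeta$ by $k$ crossings:
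\[
\zeta^{(k+1)}=\zeta,\qquad
R(b_i\ot\zeta^{(i+1)})=\zeta^{(i)}\ot b'_i\qquad(i=k,\ldots,1).
\]
The amount of $g$ collected on the way is
\[
I_g(b\ot\zeta)=\sum_{i=1}^k g(b_i\ot\zeta^{(i+1)}).
\]
The {\em generalized energy} of
$p=p_1\ot\cdots\ot p_L\in B_{l_1}\ot\cdots\ot B_{l_L}$ is
\begin{equation}\label{E}
\E_g(p)=\sum_{j=1}^L I_g(u_l\ot p_1\ot\cdots\ot p_j),
\end{equation}
where $l$ is a large integer to be specified in Section \ref{sec:ca}.

\begin{lemma}\label{le:inv}
If $\tilde b$ is obtained from $b$ by a sequence of crossings, then
$I_{v_0}(b\ot\zeta)=I_{v_0}(\tilde b\ot\zeta)$.
\end{lemma}

\begin{proof}
It is enough to consider one crossing, say of $b_i\ot b_{i+1}$.
Apply Theorem \ref{th:ybe} to $b_i[0]\ot b_{i+1}[0]\ot\zeta^{(i+2)}[0]$
and compare the first tensor factors.
Whether $\zeta^{(i+2)}$ passes through $b_i\ot b_{i+1}$ or through
$R(b_i\ot b_{i+1})$, it emerges as the same element and collects the same
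total of $H$.
It also collects the same total of $v_0$, since $v_0+H$ depends only on
the capacities.
The remaining $k-2$ terms of $I_{v_0}$ are unchanged.
\end{proof}

\section{The $D^{(1)}_n$ cellular automaton}\label{sec:ca}

\subsection{Carriers and time evolution}
We view $\zeta\in B_m$ as a box holding $\fa(\zeta)$ particles and
anti-particles, both called particles from now on.
The empty box is $u_m$.
Fix a state $p=p_1\ot\cdots\ot p_L\in B_{l_1}\ot\cdots\ot B_{l_L}$ and a
positive integer
\begin{equation}\label{l}
l\ge\fa(p_1)+\cdots+\fa(p_L).
\end{equation}
The time evolution $T_l$ moves an empty {\em carrier} $u_l$ through the
boxes from left to right \cite{HKT1,HKT2}.
Thus $T_l^t(p)=p_1^t\ot\cdots\ot p_L^t$ and the carrier states
$\xi^t_j\in B_l$ are determined by
\begin{equation}\label{T}
p^0_j=p_j,\qquad \xi^t_1=u_l,\qquad
R(\xi^t_j\ot p^t_j)=p^{t+1}_j\ot\xi^t_{j+1}\qquad(t\ge0).
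\end{equation}
By (\ref{cons}), no sequence of crossings changes the total number of
particles in $u_l\ot\cdots\ot u_l\ot p$, which is at most $l$.
Hence {\em Lemma \ref{le:carrier} applies to every crossing whose left
factor is a carrier}.

\begin{lemma}\label{le:empty}
We have $p^t_j=u_{l_j}$ whenever $t\ge j$.
\end{lemma}

\begin{proof}
Suppose that the boxes $j\le t$ are empty at time $t$.
By (\ref{uu}), the next carrier leaves them empty and is still $u_l$
after passing them.
It then empties box $t+1$, if there is one, by
Lemma \ref{le:carrier} (ii).
\end{proof}

\subsection{Counting functions}
For $g\in\G$ the {\em counting function} is
\begin{equation}\label{rho}
\rho_g(p)=\sum_{j=1}^L\Bigl(\gamma_g(p_j)+\sum_{t\ge1}\fa(p^t_j)\Bigr).
\end{equation}
It counts the particles selected by $\gamma_g$ at time $0$ and all
particles at later times.
The sum is finite by Lemma \ref{le:empty}.

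In Ref.~\cite{KSY2}, $\E_g$ and $\rho_g$ are defined by (\ref{E}) and
(\ref{rho}) with $l$ sufficiently large, in which case $u_l$ and $T_l$
are denoted by $u_\infty$ and $T_\infty$.
This case is included in (\ref{l}).

\section{Main result}\label{sec:main}

\begin{theorem}[Ref.~\cite{KSY2}, Theorem 4.1, for $l$ large]
\label{th:main}
Let $p\in B_{l_1}\ot\cdots\ot B_{l_L}$ be any state, and let $l$ satisfy
$(\ref{l})$. Then
\[
\E_g(p)=\rho_g(p)
\]
for every $g\in\G$, that is, for $g=v_a$ $(0\le a\le n-1)$,
$w_a-v_a$ $(1\le a\le n-2)$, $v^*_{n-1}$ and $v_0^{\sigma_1}$.
\end{theorem}

\begin{proof}
We show that the $j$th terms of (\ref{E}) and (\ref{rho}) agree:
\begin{equation}\label{box}
I_g(u_l\ot p_1\ot\cdots\ot p_j)=\gamma_g(p_j)+\sum_{t\ge1}\fa(p^t_j).
\end{equation}
On the left hand side, the moving factor starts as $p_j$.
Its last crossing is with $u_l$, so it ends as $u_{l_j}$ by
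Lemma \ref{le:carrier} (ii).
Summing Lemma \ref{le:tel} over the crossings therefore gives
$I_g=I_{v_0}+\phi_g(p_j)$.
As $\phi_g=\gamma_g-\fa$, it remains to prove that
\begin{equation}\label{box0}
I_{v_0}(u_l\ot p_1\ot\cdots\ot p_j)=\sum_{t\ge0}\fa(p^t_j).
\end{equation}

Place $j$ empty carriers in front of the first $j-1$ boxes, and move them
through these boxes one after another.
By (\ref{T}) and Lemma \ref{le:empty}, this turns
\[
b=u_l^{\ot j}\ot p_1\ot\cdots\ot p_{j-1}
\quad\text{into}\quad
\tilde b=u_{l_1}\ot\cdots\ot u_{l_{j-1}}\ot
\xi_j^{j-1}\ot\cdots\ot\xi^0_j .
\]
Lemma \ref{le:inv} gives $I_{v_0}(b\ot p_j)=I_{v_0}(\tilde b\ot p_j)$.
The two sides are the sums of $v_0$ along the thick lines below,
drawn for $j=3$.
\begin{equation*}
\begin{picture}(250,92)(-15,-2)
\multiput(0,22)(0,15){3}{\line(1,0){85}}
\multiput(32,0)(20,0){2}{\line(0,1){74}}
\multiput(-12,20)(0,15){3}{$u_l$}
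\put(28,79){$p_1$}\put(48,79){$p_2$}\put(68,79){$p_3$}
\put(-15,7){$u_{l_3}$}
\put(102,35){$=$}
\multiput(140,22)(0,15){3}{\line(1,0){85}}
\multiput(172,0)(20,0){2}{\line(0,1){74}}
\multiput(128,20)(0,15){3}{$u_l$}
\put(168,79){$p_1$}\put(188,79){$p_2$}\put(208,79){$p_3$}
\put(125,7){$u_{l_3}$}
\linethickness{1.3pt}
\put(72,74){\line(0,-1){10}}\put(72,64){\line(-1,0){58}}
\put(14,64){\line(0,-1){55}}\put(14,9){\line(-1,0){14}}
\put(212,74){\line(0,-1){65}}\put(212,9){\line(-1,0){72}}
\end{picture}
\end{equation*}

In $b\ot p_j$, the first $j$ crossings give the left hand side of
(\ref{box0}).
The moving factor is then empty, so the other carriers contribute nothing
by (\ref{uu}).

In $\tilde b\ot p_j$, the moving factor meets
$\xi^0_j,\ldots,\xi_j^{j-1}$ in turn.
By (\ref{T}) it equals $p^t_j$ when it meets $\xi^t_j$, and there it
collects $\fa(p^t_j)$ by Lemma \ref{le:carrier} (i).
After these $j$ crossings it is $p^j_j=u_{l_j}$, so the empty boxes
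contribute nothing by (\ref{uu}).
The total is $\sum_{t=0}^{j-1}\fa(p^t_j)$, which is the right hand side
of (\ref{box0}) by Lemma \ref{le:empty}.
\end{proof}

\begin{remark}
The carrier enters (\ref{E}) only through terms $g(u_l\ot\zeta)$, and
these equal $\gamma_g(\zeta)$ by Lemmas \ref{le:tel} and
\ref{le:carrier}.
Thus $\E_g(p)$, and with it $\rho_g(p)$, takes the same value for all $l$
satisfying (\ref{l}).
\end{remark}

\begin{example}
Take $n=4$, $j=2$, and the first two boxes
$p_1=124\ol3\,\ol2\,\ol1\in B_6$, $p_2=234\in B_3$ of Example 3.2 in
Ref.~\cite{KSY2}, where a box is written by listing its letters.
The list in the proof of Lemma \ref{le:carrier} gives
$v_0(p_1\ot p_2)=v_0^{\sigma_1}(p_1\ot p_2)=2$.
By Lemma \ref{le:tel}, the moving factor still holds three particles
after this crossing.
The route through $b$ therefore collects $2+3+0$.
Under $T_\infty$ the second box reads $234$, $123$, $111$ at times
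$0,1,2$, so the route through $\tilde b$ collects $3+2+0$.
\end{example}

\end{document}
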